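\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,lmodern}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{propintro}[theointro]{Proposition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem*{remintro}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Of}{\mathscr{O}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\BC}{\mathcal{B}}
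\newcommand{\CC}{\mathcal{C}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\Kc}{\mathrm{K}^{\mathrm{cont}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\on}{\text{ on }}
\newcommand{\dist}[1]{\llbracket #1\rrbracket}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\title{The continuous K-theory of Drinfeld's symmetric space\\ and of $p$-adic period domains}
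\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The invertible functions on Drinfeld's symmetric space, taken modulo constants, form the dual of the first integral generalized Steinberg representation. We show that this is the case of degree one of a computation of all the continuous K-groups of that space, over any complete base field. The $k$-th group has the dual of the $k$-th integral Steinberg representation as its top quotient. We carry out the computation for every period domain, basic or not, and for every cohomology theory satisfying three axioms. For basic period domains the Chern character then gives a $\Z$-structure on graded de Rham cohomology in all degrees.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $K$ be a non-archimedean local field, for instance a finite extension of $\Q_p$, and let $L$ be a complete extension of $K$. Let $\HH^d_L$ be Drinfeld's symmetric space of dimension $d\ge1$, the complement in $\PP^d_L$ of the $K$-rational hyperplanes. We write $\St_k(\Z)$, for $0\le k\le d$, for the generalized Steinberg representations of $\GL_{d+1}(K)$ that occur in its cohomology, and $M^\vee=\Hom(M,\Z)$. Our starting point is the equivariant isomorphism
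\begin{equation}\label{eq:units}
\Of^*(\HH^d_L)/L^*\cong\St_1(\Z)^\vee .
\end{equation}
It is due to van der Put \cite{vdp} for $d=1$, and to Gekeler \cite{gek} and Junger \cite{J1,J2} in any dimension. Gehrmann \cite{geh} identified the resulting extension of $\St_1(\Z)^\vee$ by $L^*$, and the higher cohomology of $\mathbb{G}_m$ is studied in \cite{J1,GJ}.

For $k\ge2$, the duals of the representations $\St_k$ appear in de Rham and \'etale cohomology \cite{scst,iovsp,CDN}, with coefficients in a field or in a finite or profinite ring. Junger asks in \cite{J2} for an interpretation of $\St_k(\Z)^\vee$. He also suggests that the cohomology of basic period domains, computed in \cite{orl,CDHN} (see also \cite{DOR,PY}), should carry a natural $\Z$-structure. We address both questions by replacing invertible functions with the continuous K-groups $\Kc_n$ of Morrow \cite{mor} and Kerz--Saito--Tamme \cite{KST}. Their definition is recalled in \S\ref{ssec:K}. For the base field one has $\Kc_n(L)=0$ for $n<0$, $\Kc_0(L)=\Z$ and $\Kc_1(L)=L^*$.

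\begin{theointro}\label{thA}
For every $n\in\Z$, the group $\Kc_n(\HH^d_L)$ has a $\GL_{d+1}(K)$-stable filtration $0=\Fil_{-1}\subset\dots\subset\Fil_d=\Kc_n(\HH^d_L)$, split as a filtration of groups, with equivariant isomorphisms
\[\gr_k\Kc_n(\HH^d_L)\cong\Hom\bigl(\St_k(\Z),\Kc_{n-k}(L)\bigr).\]
In particular, for $0\le k\le d$,
\begin{equation}\label{eq:top}
\Kc_k(\HH^d_L)/\Fil_{k-1}\cong\St_k(\Z)^\vee .
\end{equation}
For $k=1$ one has $\Kc_1(\HH^d_L)=\Of^*(\HH^d_L)$ and $\Fil_0=L^*$, which gives \eqref{eq:units}.
\end{theointro}

In \cite{J2} the isomorphism \eqref{eq:units} is described on quotients of linear forms and compared with cohomology. Both features persist in higher degree. Recall that $\St_k(\Z)$ is a quotient of the group of locally constant functions on the flags $W_1\supset\dots\supset W_k$ of rational linear subspaces, where $W_i$ has codimension $i$. Independent $K$-rational linear forms $l_0,\dots,l_k$, with zero sets $H_0,\dots,H_k$, define an element of $\St_k(\Z)^\vee$ by
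\[\delta_{H_0,\dots,H_k}(\varphi)=\sum_{\tau\in\mathfrak{S}_{k+1}}\sgn(\tau)\,\varphi\bigl(H_{\tau(1)},\,H_{\tau(1)}\cap H_{\tau(2)},\,\dots,\,H_{\tau(1)}\cap\dots\cap H_{\tau(k)}\bigr).\]

\begin{propintro}\label{thB}
Let $1\le k\le d$.
\begin{enumerate}
\item The map \eqref{eq:top} sends the symbol $\{l_1/l_0,\dots,l_k/l_0\}$ to $\pm\delta_{H_0,\dots,H_k}$.
\item In characteristic $0$, the Chern character $\Kc_k(\HH^d_L)\to\mathrm{H}^k_{\dR}(\HH^d_L)$ has kernel $\Fil_{k-1}$. It induces the inclusion $\St_k(\Z)^\vee\subset\Hom(\St_k(\Z),L)\cong\mathrm{H}^k_{\dR}(\HH^d_L)$.
\item Let $L=C$ be a completed algebraic closure of $K$, and let $N>1$ be prime to the residue characteristic. Then $\Fil_{k-1}$ is the largest $N$-divisible subgroup of $\Kc_k(\HH^d_C)$, and there is an equivariant isomorphism $\Kc_k(\HH^d_C)/N\cong\mathrm{H}^k_{\textup{\'et}}(\HH^d_C,\mu_N^{\otimes k})$.
\end{enumerate}
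\end{propintro}

Now let $X$ be any period domain. It is open in a flag variety $\FC$, and a reductive $p$-adic group $J$ acts on it. Each set $\Sigma$ of relative simple roots of $J$ gives a generalized Steinberg representation $v_\Sigma$ over $\Z$. To $\Sigma$ and to a Schubert cell $w$ of $\FC$ we attach in \S\ref{ssec:bord} an explicit finite pointed polyhedron $\Theta_{w,\Sigma}$. When $X$ is basic, it is a sphere of dimension $|\Sigma|$ for one subset $\Sigma=\Sigma_w$ and is contractible for all the others.

\begin{theointro}\label{thC}
Let $X$ be a period domain over $L$, as defined in \S\ref{ssec:per}. There is an isomorphism
\[\Kc_n(X)\cong\bigoplus_{w,\Sigma}\Hom\bigl(v_\Sigma,\ \pi_n(\Theta_{w,\Sigma}\wedge\Kc(L))\bigr).\]
It matches finite $J$-stable filtrations of the two sides and is equivariant on their graded pieces. If $X$ is basic, $\Kc_n(X)$ has a $J$-stable filtration with
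\[\gr_k\Kc_n(X)\cong\bigoplus_{|\Sigma_w|=k}\Hom\bigl(v_{\Sigma_w},\Kc_{n-k}(L)\bigr).\]
If moreover $L$ has characteristic $0$, de Rham cohomology is filtered in the same way, and the Chern character $\gr_k\Kc_k(X)\to\bigoplus_i\gr_k\mathrm{H}^i_{\dR}(X)$ is the inclusion
\[\bigoplus_{|\Sigma_w|=k}v_{\Sigma_w}^\vee\ \subset\ \bigoplus_{|\Sigma_w|=k}\Hom(v_{\Sigma_w},L).\]
\end{theointro}

Like Schneider and Stuhler \cite{scst}, we argue with an abstract cohomology theory. Their axiom of invariance under the open unit disc fails for $\Kc$, as it does for $\mathbb{G}_m$, a difficulty already met in \cite{J1}. We replace it by invariance under the affine line at the level of pro-objects, an idea taken from \cite{KST}. We resolve the boundary of $X$ by a form of Orlik's fundamental complex \cite{orl}, and a compactness argument identifies its terms with spaces of distributions.

It remains to control the resulting spectral sequence with integral coefficients. In \'etale cohomology this is done with Galois weights. We construct instead a map $\rho$ that splits the whole resolution, by intersecting with Schubert varieties that are in general position with respect to all the rational ones at once. Such a position need not exist over $L$, since $\HH^d_K$ has no $K$-point. In that case we use a family of positions parametrized by a circle and take a constant term.

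\begin{remintro}
We do not determine the extensions between the graded pieces. They are non-trivial already for $\Kc_1(\HH^d_L)$, by \cite{geh}. Our definition of a period domain requires the ambient group to be split over $L$. For $\HH^d_L$ this is no condition.
\end{remintro}

\subsection*{Notation and conventions}

We denote by $p$ the residue characteristic of $K$ and by $\varpi$ a uniformizer. The valuation of $L$ has rank one and need not be discrete. Rigid spaces are separated and are viewed as adic spaces. A variety over $L$ and its analytification bear the same name. For a locally profinite space $S$, let $\LC(S)$ be the group of locally constant functions $S\to\Z$ and $\LC_c(S)$ the subgroup of those with compact support. All our spaces $S$ are second countable, so $\LC_c(S)$ is free.

A cube is a functor on the poset of subsets of a finite set. The total cofibre of a contravariant cube $D$ is the cofibre of $\varinjlim_{\sigma\neq\emptyset}D(\sigma)\to D(\emptyset)$. It has an increasing filtration with graded pieces $\bigoplus_{|\sigma|=k}D(\sigma)[k]$. The total fibre of a covariant cube is defined dually.

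Let $\PC$ be the $\infty$-category of pro-objects of spectra with homotopy bounded above \cite[\S2]{KST}. It is stable and complete. A spectrum or pro-spectrum defines an object of $\PC$ through its truncations. The functors $[-,Q]$, for $Q$ a bounded above spectrum, turn cofiltered limits into filtered colimits and jointly detect equivalences. The functor $\lim$ from $\PC$ to spectra preserves limits, and $\pi_nM$ always means $\pi_n\lim M$.

For a profinite set $S=\varprojlim S_i$ and $M\in\PC$, the object of $M$-valued distributions on $S$ is
\[M\dist{S}=\varprojlim_i\bigoplus_{S_i}M,\qquad\text{so that}\qquad\pi_n(M\dist{S})=\Hom(\LC(S),\pi_nM).\]
It is the object of maps to $M$ from $\LC(S,\Sph)=\varinjlim\Sph^{S_i}$, where $\Sph$ is the sphere spectrum. The spectrum $\LC(S,\Sph)$ is connective, and its homology is $\LC(S)$ in degree $0$.

\section{Background on the geometry of period domains}

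\subsection{Steinberg representations}\label{ssec:st}

Let $\bJ$ be a connected reductive group over $K$ and $J=\bJ(K)$. Fix a maximal split torus $\bS$ and a set $\Delta$ of simple relative roots. Put $A=X_*(\bS)\otimes\R$ and let $A^+\subset A$ be the closed dominant cone. For $\Sigma\subset\Delta$, let $P_\Sigma\subset J$ be the standard parabolic subgroup whose Levi factor has simple roots $\Delta\setminus\Sigma$. Thus $P_\emptyset=J$ and $P_\Delta$ is minimal. Put
\[v_\Sigma=\LC(J/P_\Sigma)\Big/\sum_{\Sigma'\subsetneq\Sigma}\LC(J/P_{\Sigma'}).\]

For $u$ in the relative Weyl group, let $R(u)=\{\alpha\in\Delta: u\alpha<0\}$ and $\CC_u=P_\Delta uP_\Delta/P_\Delta$. We use the Bruhat decomposition in the following form, as in \cite{BS}.
\begin{itemize}
\item The compact space $J/P_\Sigma$ is the disjoint union of homeomorphic images of the cells $\CC_u$ with $R(u)\subset\Sigma$.
\item The union of the cells of length at most $i$ is closed, and each cell of length $i$ is open in it.
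\item For $\Sigma'\subset\Sigma$, the projection $J/P_\Sigma\to J/P_{\Sigma'}$ is the identity on $\CC_u$ if $R(u)\subset\Sigma'$. Otherwise it maps $\CC_u$ to a strictly shorter cell.
\end{itemize}

\begin{lem}\label{lem:base}
There are countable subsets $\BC_\Sigma\subset\LC(J/P_\Sigma)$ such that $\bigsqcup_{\Sigma'\subset\Sigma}\BC_{\Sigma'}$ is a basis of $\LC(J/P_\Sigma)$ for every $\Sigma$. In particular $v_\Sigma$ is free with basis $\BC_\Sigma$.
\end{lem}

\begin{proof}
For each $u$ choose a basis of $\LC_c(\CC_u)$. Extend its elements to locally constant functions on $J/P_{R(u)}$ that vanish on all other cells of length at most that of $u$. If $R(u)\subset\Sigma$, their pullbacks to $J/P_\Sigma$ have the same vanishing property. These pullbacks therefore form a basis, by triangularity. Let $\BC_\Sigma$ consist of the functions with $R(u)=\Sigma$.
\end{proof}

\subsection{Period domains}\label{ssec:per}

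In addition to $\bJ$, we fix a split semisimple group $\bG$ over $L$, a homomorphism $\bJ_L\to\bG$, a flag variety $\FC$ of $\bG$ with an ample $\bG$-linearized line bundle $\LL$, and an element $\nu\in X^*(\bJ_L)\otimes\Q$. Let $\mu^{\LL}(x,\lambda)$ be Mumford's numerical invariant. For a point $x$ of $\FC$ and a cocharacter $\lambda$ of $\bJ$ put
\[\mu(x,\lambda)=\mu^{\LL}(x,\lambda)+\langle\nu,\lambda\rangle .\]
The \emph{period domain} of these data is
\[X=\{x\in\FC:\ \mu(x,\lambda)\ge0\text{ for all cocharacters $\lambda$ of $\bJ$ defined over }K\}.\]
We call it \emph{basic} if $\bJ_L=\bG$, in which case $\nu=0$.

By Totaro's theorem (\cite{tot}, see also \cite[\S9.7]{DOR}), every non-empty weakly admissible locus of Rapoport and Zink has this form, once $L$ contains a field of definition of its datum and splits its group. One takes for $\bG$ the adjoint group, for $\bJ$ the automorphism group of the isocrystal, and for $\nu$ the character given by its slope homomorphism. For a basic isocrystal one may replace $\bJ$ by its adjoint group, and $X$ is then basic in our sense.

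Choose a split maximal torus $\bT\subset\bG$ containing the image of $\bS_L$, and opposite Borel subgroups $\bB,\bB^-$ containing $\bT$. The letter $w$ always denotes a $\bT$-fixed point of $\FC$, and $c_w$ is the codimension of the cell $\bB w$. The following standard facts come from the description of $\mu^{\LL}$ by the weights of the non-zero coordinates of $x$.
\begin{itemize}
\item The function $\mu^{\LL}(x,\cdot)$ on $X_*(\bT)\otimes\R$ is a maximum of finitely many linear forms.
\item The sets $\{x:\mu^{\LL}(x,\lambda)<a\}$ are Zariski closed.
\item One has $\mu^{\LL}(gx,g\lambda g^{-1})=\mu^{\LL}(x,\lambda)$, and $\mu^{\LL}(\cdot,\lambda)$ is invariant under the parabolic subgroup of $\lambda$.
\end{itemize}
In particular $\mu^{\LL}(x,\lambda)=\mu^{\LL}(w,\lambda)$ if $x\in\bB w$ and $\lambda$ is dominant. So $\mu^{\LL}(x,\cdot)$ is linear on each closed Weyl chamber of $\bG$.

\subsection{The Schubert varieties at the boundary}\label{ssec:bord}

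Choose a rational simplicial fan $\Phi$ with support $A^+$, each cone of which maps into a closed Weyl chamber of $\bG$. Let $\Pi\subset X_*(\bS)$ be the set of primitive generators of its rays. We identify a cone with its set of generators $\sigma\subset\Pi$. Let $t(\sigma)$ be the set of simple roots that do not vanish identically on $\sigma$. For $\sigma\in\Phi$ put
\[\HC_\sigma=J/P_{t(\sigma)},\qquad Y_\sigma=\{x\in\FC:\ \mu(x,\lambda)<0\text{ for all }\lambda\in\sigma\}.\]
For the other subsets $\sigma\subset\Pi$ put $\HC_\sigma=\emptyset$. The group $P_{t(\sigma)}$ stabilizes $Y_\sigma$. We may thus set $Y_\xi=gY_\sigma$ for $\xi=gP_{t(\sigma)}\in\HC_\sigma$, and $Y_\Xi=\bigcup_{\xi\in\Xi}Y_\xi$ for $\Xi\subset\HC_\sigma$. Every $K$-rational cocharacter is conjugate under $J$ to an element of $A^+$, and $\mu(x,\cdot)$ is linear on each cone of $\Phi$. Hence $\FC\setminus X$ is the union of the $Y_\xi$ with $\xi\in\HC_\sigma$ and $\sigma\ne\emptyset$.

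The relation $x\in Y_\xi$ is closed in $\HC_\sigma\times|\FC|$. Indeed, if $x\notin gY_\sigma$, some section $s$ of a power of $\LL$ vanishes on $Y_\sigma$ and is such that $gs$ is invertible on an affinoid neighbourhood of $x$. Then $g's$ is invertible there for all $g'$ close to $g$. It follows that $Y_\Xi$ is closed when $\Xi$ is compact, and that $X$ is open.

For $\lambda\in A$, let $\lambda^{\rm dom}$ be the $\bB$-dominant conjugate of its image in $X_*(\bT)\otimes\R$. Put
\[f_w(\lambda)=\mu^{\LL}(w,\lambda^{\rm dom})+\langle\nu,\lambda\rangle .\]
For a function $f$ on $A^+$ that is linear on each cone, let $\Phi_f$ be the subfan of those $\sigma$ with $f(\lambda)<0$ for all $\lambda\in\sigma$. We write $\Phi_w$ for $\Phi_{f_w}$. For $\sigma\in\Phi$, choose $n_\sigma\in\bG(L)$ normalizing $\bT$ and carrying $\sigma$ into the dominant chamber. Then $Z_\sigma=n_\sigma Y_\sigma$ is closed and $\bB$-stable, and
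\begin{equation}\label{eq:Z}
w\in Z_\sigma\iff\sigma\in\Phi_w .
\end{equation}
As $J/P_\Delta$ is compact, there is a compact set $\Gamma\subset\bG(L)$ such that, for all $\sigma$, each $Y_\xi$ with $\xi\in\HC_\sigma$ equals $hZ_\sigma$ for some $h\in\Gamma$.

Consider the cones $\sigma\in\Phi_f$ with $t(\sigma)\supset\Sigma$, and let $\Theta(f,\Sigma)$ be the one-point compactification of the union of their relative interiors. It is a finite pointed CW complex with one cell of dimension $|\sigma|$ for each such cone. Its suspension spectrum, filtered by skeleta, is the total cofibre of the cube that is constant with value $\Sph$ on these cones and zero elsewhere. We put $\Theta_{w,\Sigma}=\Theta(f_w,\Sigma)$.

\begin{ex}\label{ex:basic}
If $X$ is basic, we take for $\Phi$ the set of faces of $A^+$. Then $\Pi$ consists of multiples $\omega_\alpha$ of the fundamental coweights, and we identify it with $\Delta$. Put $\Sigma_w=\{\alpha:f_w(\omega_\alpha)<0\}$. If $\Sigma\subset\Sigma_w$, then $\Theta_{w,\Sigma}$ is the compactification of $\R_{>0}^{\Sigma}\times\R_{\ge0}^{\Sigma_w\setminus\Sigma}$, and otherwise it is a point. So it is a sphere of dimension $|\Sigma|$ if $\Sigma=\Sigma_w$, and contractible if not.

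For $\bJ=\PGL_{d+1}$ and $\FC=\PP^d$, we can number $\Delta$ by $1,\dots,d$ so that $Y_{\{i\}}$ is a linear subspace of codimension $i$. Then $X=\HH^d_L$, the space $\HC_\sigma$ consists of the rational flags with codimensions in $\sigma$, and $Y_\xi$ is the smallest member of the flag $\xi$. The cell of codimension $k$ has $\Sigma_w=\{1,\dots,k\}$, and $v_{\{1,\dots,k\}}=\St_k(\Z)$ is the representation of \cite[\S\S3--4]{scst}.
\end{ex}

For basic domains, the next statement is the acyclicity of Orlik's fundamental complex \cite{orl}. We give a direct proof that covers all cases.

\begin{prop}\label{prop:acyc}
For $x\in\FC$ put $\HC_\sigma(x)=\{\xi\in\HC_\sigma:x\in Y_\xi\}$. If $x\notin X$, the complex
\[\Z\to\bigoplus_{|\sigma|=1}\LC(\HC_\sigma(x))\to\bigoplus_{|\sigma|=2}\LC(\HC_\sigma(x))\to\cdots,\]
whose differentials are the alternating sums of the pullback maps, is acyclic.
\end{prop}

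\begin{proof}
After translating $x$ by an element of $J$, we have $\mu(x,\lambda_0)<0$ for some cocharacter $\lambda_0\in A^+$. By continuity and homogeneity we may take $\lambda_0$ strictly dominant.

Filter the complex by the subcomplexes of functions that vanish on all Bruhat cells of length less than $i$. The graded complex is a sum over $u$. The summand of $u$ has a term $\LC_c(\CC_u\cap\HC_\sigma(x))$ for each $\sigma\in\Phi$ with $t(\sigma)\supset R(u)$. It is thus the complex of compactly supported sections of a complex of sheaves on $\CC_u$. Since $\CC_u$ is locally profinite, taking such sections is exact, and it suffices to show that the stalks are acyclic.

Take a point $gP_\Delta$ of $\CC_u$ with $g\in P_\Delta u$, and put $R=R(u)$ and $f=\mu(g^{-1}x,\cdot)$. The stalk at this point is the reduced cellular cochain complex of $\Theta(f,R)$. Put
\[U=\{\lambda\in A^+:f(\lambda)<0\},\qquad\partial=A^+\cap\bigcup_{\alpha\in R}\ker\alpha .\]
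Shrinking to zero the coordinates along the rays on which $f\ge0$ retracts $U$ by deformation onto $|\Phi_f|\setminus\{0\}$, and this deformation preserves $\partial$. So $\Theta(f,\emptyset)$ is homotopy equivalent to the unreduced suspension of $U$. For $R\neq\emptyset$, the space $\Theta(f,R)$ is the cofibre of the unreduced suspension of $U\cap\partial\to U$.

The function $f$ is convex on $A$. The point $\lambda_1=u^{-1}\lambda_0$ satisfies $f(\lambda_1)=\mu(x,\lambda_0)<0$. Moreover $\alpha(\lambda_1)<0$ for $\alpha\in R$ and $\alpha(\lambda_1)>0$ for $\alpha\in\Delta\setminus R$. If $R=\emptyset$, the convex set $U$ contains $\lambda_1$ and is contractible. If $R\neq\emptyset$, move each $\lambda\in U$ along the segment towards $\lambda_1$ until it reaches $\partial$. This happens at the time $\min_{\alpha\in R}\alpha(\lambda)/(\alpha(\lambda)-\alpha(\lambda_1))$, which is continuous in $\lambda$, and the path stays in $U$. So $U\cap\partial$ is a deformation retract of $U$. In both cases $\Theta(f,R)$ is acyclic.
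\end{proof}

\section{Distributions and the intersection map $\rho$}

\subsection{Statement of the main result}

Let $E$ be a contravariant functor from smooth quasi-compact rigid spaces over $L$ to $\PC$. For any smooth rigid space $V$ put $E(V)=\varprojlim E(U)$, the limit in $\PC$ over the quasi-compact opens $U\subset V$. For $Z\subset V$ closed put $E_Z(V)=\fib(E(V)\to E(V\setminus Z))$. We call $E$ a \emph{theory} if the following hold, where $V$ is the generic fibre of any smooth quasi-compact separated formal $\OC_L$-scheme $\mathfrak V$.
\begin{itemize}
\item[(D)] One has $E(\emptyset)=0$, and $E$ sends the square defined by a covering by two quasi-compact opens to a cartesian square.
\item[(H)] The map $E(V)\to E(V\times\A^1)$ is an equivalence in $\PC$.
\item[(P)] For a vector bundle $\mathcal E$ of rank two on $\mathfrak V$, the presheaves $U\mapsto E(\PP(\mathcal E)|_U)$ and $U\mapsto E(U\times\PP^1)$ on the quasi-compact opens of $V$ are equivalent.
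\end{itemize}

By (D), a theory is a sheaf on each smooth space, and $E_Z$ depends only on a neighbourhood of $Z$. By (H) and induction, $E(V)\simeq E(V\times\A^a)$, because $V\times\A^{a-1}$ is an increasing union of spaces to which (H) applies. Put $E\tw{c}=E_{\{0\}}(\A^c)$. Pullback gives an equivalence
\begin{equation}\label{eq:thom}
E\tw{c}\simeq E_{\A^a\times\{0\}}(\A^a\times\A^c).
\end{equation}
Indeed we may replace $\A^c$ by $(\PP^1)^c$. The complement of the origin is then covered by the opens $\{z_i\neq0\}$, whose intersections are products of affine and projective lines.

\begin{theo}\label{th:main}
Let $E$ be a theory and $X$ a period domain. There is an equivalence
\[E(X)\simeq\prod_{w,\Sigma}\ \prod_{\BC_\Sigma}\ \Theta_{w,\Sigma}\wedge E\tw{c_w}.\]
The resulting isomorphism $\pi_nE(X)\cong\bigoplus_{w,\Sigma}\Hom(v_\Sigma,\pi_n(\Theta_{w,\Sigma}\wedge E\tw{c_w}))$ matches finite $J$-stable filtrations of the two sides and is equivariant on their graded pieces. If $X$ is basic, $\pi_nE(X)$ has a $J$-stable filtration $\Fil_k$, natural in $E$ and split as a filtration of groups, with
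\[\gr_k\pi_nE(X)\cong\bigoplus_{|\Sigma_w|=k}\Hom\bigl(v_{\Sigma_w},\pi_{n-k}E\tw{c_w}\bigr)\quad\text{as $J$-modules.}\]
\end{theo}

We first check that continuous K-theory is a theory. We then study an arbitrary theory on flag varieties and construct the map $\rho$. It is shown to be an equivalence in \S\ref{ssec:proof}.

\subsection{Continuous K-theory}\label{ssec:K}

We recall the construction of \cite{mor,KST,dah} in a form valid for every $L$. More general results on descent and homotopy invariance can be found in \cite{KST,DYZ}. We write $\KK$ for non-connective algebraic K-theory. For a flat $\OC_L$-algebra $R_0$ topologically of finite type, with $R=R_0[1/\varpi]$, put
\begin{equation}\label{eq:Km}
\KK^{(m)}(R_0)=\cofib\bigl(\KK(R_0\on\varpi)\to\KK(R_0/\varpi^m)\bigr)\simeq\cofib\bigl(\KK(R_0,\varpi^mR_0)\to\KK(R)\bigr).
\end{equation}
For $\varpi$-torsion-free rings, K-theory with support on $\varpi$ is unchanged by completion \cite[2.6.3 and 7.1]{TT}. So $\KK^{(m)}$ extends to a Zariski sheaf on admissible formal schemes. For a quasi-compact such scheme $\mathfrak X$, let $\Kc(\mathfrak X)\in\PC$ be the pro-object $(\KK^{(m)}(\mathfrak X))_m$.

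This functor inverts admissible blow-ups. By Zariski descent it is enough to treat the completion of an admissible blow-up $Y\to\Spec R_0$. This morphism is proper, and it is locally almost finitely presented because it is finitely presented and $R_0$ is stably coherent \cite[Ch.~0, \S\S8.5 and 9.2]{FK}. For such a morphism, an isomorphism away from $\varpi$, pro-cdh descent \cite[Theorem A]{KeST} says that
\[\cofib\bigl(\KK(R_0)\to\KK(Y)\bigr)\longrightarrow\Bigl(\cofib\bigl(\KK(R_0/\varpi^m)\to\KK(Y/\varpi^m)\bigr)\Bigr)_m\]
is an equivalence in $\PC$. The derived quotients of that theorem are ordinary ones here, by flatness. The source is also the cofibre of $\KK(R_0\on\varpi)\to\KK(Y\on\varpi)$, and the claim follows.

By Raynaud's theory of formal models, $\Kc$ is therefore a functor on quasi-compact rigid spaces, and it satisfies (D). We put $\Kc_n(V)=\pi_n\Kc(V)$. By \eqref{eq:Km} there are natural maps to $\lim\Kc(V)$ from $\KK(\Of(V))$ and, when $V$ is an algebraic variety, from its algebraic K-theory.

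Since $R_0$ is complete, the relative group $\KK_1(R_0,\varpi^mR_0)$ is $1+\varpi^mR_0$ and the relative $\KK_0$ vanishes. Hence
\begin{equation}\label{eq:K1}
\pi_1\KK^{(m)}(R_0)=\KK_1(R)/(1+\varpi^mR_0),
\end{equation}
and $\KK_2(R)$ surjects onto $\pi_2\KK^{(m)}(R_0)$. For $R_0=\OC_L$ the negative relative groups vanish too, by \cite[Proposition 2.4]{AMM} and the nil-invariance of negative K-groups. Passing to the limit gives $\Kc_n(L)=0$ for $n<0$, $\Kc_0(L)=\Z$ and $\Kc_1(L)=L^*$.

\begin{prop}\label{prop:K}
The functor $\Kc$ is a theory, and $\Kc\tw{c}\simeq\Kc(L)$ for all $c$. The map $\Z=\KK_0(\A^c\on0)\to\pi_0\Kc\tw{c}$ is bijective.
\end{prop}

\begin{proof}
For (H) we may assume that $\mathfrak V$ is the completion of $\Spec B$, with $B$ smooth over $\OC_L$. Then $V\times\A^1$ is the union of the generic fibres of the completions of the rings $B[t_j]$, with transition maps $t_{j+1}\mapsto\varpi t_j$. Smooth algebras over valuation rings have homotopy invariant K-theory \cite[Corollary 2.3 and Proposition 2.4]{AMM}. Hence $\KK(B[t_j]\on\varpi)\simeq\KK(B\on\varpi)$. On the other hand $t_{j+m}$ maps to zero in $(B/\varpi^m)[t_j]$. So the pro-ring $((B/\varpi^m)[t_j])_j$ is isomorphic to $B/\varpi^m$, and (H) follows.

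The projective bundle theorem \cite[7.3]{TT} applies to both terms of the first cofibre in \eqref{eq:Km}, naturally in admissible formal schemes over $\mathfrak V$. It identifies both presheaves in (P) with $\Kc(U)\oplus\Kc(U)$, the first summand being given by pullback.

For any theory, \eqref{eq:thom} gives a fibre sequence
\begin{equation}\label{eq:split}
E\tw{c}\to E_{\{0\}\times\PP^1}(\A^{c-1}\times\PP^1)\to E\tw{c-1},
\end{equation}
which is split by pullback from $\A^{c-1}$. For $E=\Kc$ the cofibre of this pullback is $\Kc\tw{c-1}$, so $\Kc\tw{c}\simeq\Kc\tw{c-1}$. The same argument applies compatibly to algebraic K-theory, which gives the last assertion.
\end{proof}

\subsection{Cohomology of flag varieties}

From now on $E$ is any theory. A \emph{tower} is the generic fibre of a scheme obtained from $\Spec\OC_L$ by successive projectivizations of vector bundles of rank two.

\begin{lem}\label{lem:tower}
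If $V$ is a tower and $x\in V(L)$, the map $E_{\{x\}}(V)\to E(V)$ has a retraction.
\end{lem}

\begin{proof}
We argue by induction on $c=\dim V$, for all theories at once. The case $c=0$ is trivial. Let $q:V\to V'$ be the last projection and $x'=q(x)$. The functor $E'=E(-\times\PP^1)$ is a theory. By (P), the map $E_{q^{-1}(x')}(V)\to E(V)$ is isomorphic to $E'_{\{x'\}}(V')\to E'(V')$, so it has a retraction. Near $x'$, the variety $V'$ is an open subset of $\A^{c-1}$ and $q$ is a trivial bundle. Hence $E_{\{x\}}(V)\to E_{q^{-1}(x')}(V)$ is the first map of \eqref{eq:split}, which also has a retraction.
\end{proof}

We need some classical facts on Schubert varieties (see \cite{bri} and \cite[II.13]{jan}).
\begin{itemize}
\item The point $w$ has an open neighbourhood $\A^a\times\A^{c_w}$ whose two factors are $\bB w$ and $\bB^-w$.
\item The closure $\overline{\bB^-w}$ meets $\bB w$ only at $w$. It is disjoint from every closed $\bB$-stable subvariety that does not contain $w$.
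\item There is a $\bT$-equivariant Bott--Samelson resolution $\phi_w:V_w\to\overline{\bB^-w}$, which is an isomorphism over $\bB^-w$. The variety $V_w$ is built over $\Z$ from $\PP^1$-bundles with $\bT$-equivariant sections, so it is a tower.
\end{itemize}
Let $x_w\in V_w$ be the point above $w$. Choose a retraction as in Lemma \ref{lem:tower}, and let $r_w$ be the composite
\[r_w:E(\FC)\xrightarrow{\phi_w^*}E(V_w)\to E_{\{x_w\}}(V_w)=E\tw{c_w}.\]

\begin{lem}\label{lem:cell}
\begin{enumerate}
\item Each $h\in\bG(L)$ acts on $E(\FC)$ by a map homotopic to the identity.
\item If $Z\subset\FC$ is a closed $\bB$-stable subvariety and $h\in\bG(L)$, the composite
\[E_{hZ}(\FC)\to E(\FC)\xrightarrow{(r_w)}\bigoplus_{w\in Z}E\tw{c_w}\]
is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
We first prove (2) for $h=1$, by induction on the number of cells of $Z$. Let $\bB w$ be open in $Z$, with complement $Z'$. Then $\phi_w^{-1}(Z)=\{x_w\}$ and $\phi_w^{-1}(Z')=\emptyset$. So the component of index $w$ is the composite
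\[E_Z(\FC)\to E_{\bB w}(\FC\setminus Z')\xrightarrow{\phi_w^*}E_{\{x_w\}}(V_w).\]
The second map is an equivalence, by excision and \eqref{eq:thom}. The fibre of the composite is therefore $E_{Z'}(\FC)$, on which the other components give an equivalence by induction.

The general case of (2) now follows from (1), which we prove next. Elements of root subgroups act trivially, by (H). The group $\bG(L)$ is generated by these and by the elements $\lambda(a)$ with $\lambda\in X_*(\bT)$ and $a\in L^*$. For a $\bT$-variety $M$, let $M^\lambda\to\PP^1$ be obtained by gluing two copies of $M\times\A^1$ along $(y,s)\mapsto(\lambda(s)y,1/s)$. The varieties $V_w^\lambda$ are towers. The induction above applies without change to the subsets $Z\times\{0\}$ of the first chart of $\FC^\lambda$, using the maps $V_w^\lambda\to\FC^\lambda$ and the points $(x_w,0)$. It shows that $E_{\FC\times\{0\}}(\FC^\lambda)\to E(\FC^\lambda)$ has a retraction. So restriction from $\FC^\lambda$ to the second chart has a section.

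Let $i_s,j_s:\FC\to\FC^\lambda$ be the inclusions of the fibres at $s$ in the two charts. By (H), the homotopy classes $i^*=i_s^*$ and $j^*=j_s^*$ do not depend on $s$, and $j^*$ has a section. From $i_a=j_{1/a}\circ\lambda(a)$ we get $i^*=\lambda(a)^*j^*$ for all $a$. Comparing with $a=1$ gives $\lambda(a)^*j^*=j^*$, so $\lambda(a)^*$ is the identity.
\end{proof}

We now move the varieties $\overline{\bB^-w}$ into general position with respect to all the $Y_\xi$. Recall the compact set $\Gamma\subset\bG(L)$ of \S\ref{ssec:bord}.

\begin{lem}\label{lem:move}
There are a smooth affinoid $\Omega$ and, for each $w$, maps $\psi_w:\Omega\times V_w\to\FC$ and $s_w:E(\Omega\times V_w)\to E\tw{c_w}$ with the following properties.
\begin{enumerate}
\item If $\sigma\notin\Phi_w$ and $\xi\in\HC_\sigma$, then $\psi_w^{-1}(Y_\xi)=\emptyset$.
\item The composite $s_w\psi_w^*$ is homotopic to $r_w$.
\end{enumerate}
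\end{lem}

\begin{proof}
Let $F$ be a regular function on $\bG$ whose non-vanishing locus is the big cell $\bB\bB^-$. Identify the unipotent radical $\mathbf U$ of $\bB$ with an affine space, the origin being $1$. For $h\in\bG(L)$, the open sets $h\bB\bB^-$ and $\mathbf U\bB^-$ meet. So $u\mapsto F(h^{-1}u)$ is a non-zero polynomial on $\mathbf U$. Its degree is less than some $e$ independent of $h$, since the translates of $F$ span a finite-dimensional space. Put
\[\gamma(z)=(z,z^e,z^{e^2},\dots)\in\mathbf U,\qquad F_h(z)=F(h^{-1}\gamma(z)).\]
The polynomials $F_h\in L[z]$ are non-zero, have bounded degree and depend continuously on $h$.

We choose $\Omega\subset\A^1$ on which no $F_h$ with $h\in\Gamma$ vanishes. Suppose first that $|L^*|$ is discrete. The absolute values of the non-zero roots of all the $F_h$ then lie in a single discrete group. We take the circle $\Omega=\{|z|=\epsilon\}$, with $\epsilon\in|\varpi|^{\Q}$ outside this group. Suppose next that $|L^*|$ is dense, so that $\OC_L$ is not compact. The set of elements of $\OC_L$ that are roots of some $F_h$ with $h\in\Gamma$ is compact. Indeed, if $F_{h_n}(a_n)=0$ and $h_n\to h$, then $F_h(a_n)\to0$, so a subsequence of $(a_n)$ converges to a root of $F_h$. We take for $\Omega$ a point of $\OC_L$ outside this set.

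Put $\psi_w(z,y)=\gamma(z)\phi_w(y)$. For $h\in\Gamma$ and a geometric point $z$ of $\Omega$, we can write $h^{-1}\gamma(z)=bb^-$ with $b\in\bB$ and $b^-\in\bB^-$. Then $h^{-1}\gamma(z)\overline{\bB^-w}=b\,\overline{\bB^-w}$, which misses $Z_\sigma$ if $w\notin Z_\sigma$. Together with \eqref{eq:Z}, this proves (1).

The map $\psi_w$ extends to $\A^1\times V_w$ and equals $\phi_w$ at $z=0$. By (H), the map $\psi_w^*$ is thus homotopic to $\phi_w^*$ followed by the pullback $E(V_w)\to E(\Omega\times V_w)$. For (2) it remains to find a retraction of this pullback when $\Omega$ is a circle. Write $\PP^1=D_0\cup D_\infty$ with $D_0=\{|z|\le\epsilon\}$ and $D_\infty=\{|z|\ge\epsilon\}$. By (D) and stability, $E(\Omega\times V_w)$ is the pushout of
\[E(D_0\times V_w)\leftarrow E(\PP^1\times V_w)\to E(D_\infty\times V_w).\]
Evaluation at $0$ and at $\infty$ maps the outer terms to $E(V_w)$. The two evaluations are homotopic on the middle term, by (H) applied to $\PP^1\setminus\{1\}\cong\A^1$. They therefore define a map on the pushout. It is a retraction because the pullback factors through $E(D_0\times V_w)$.
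\end{proof}

\subsection{The fundamental cube and the construction of $\rho$}

Let $J'$ run through the compact open subgroups of $J$. The orbits of $J'$ form a finite partition of $\HC_\sigma$ into compact open sets, and these partitions are cofinal among all such. For $\sigma\subset\Pi$ put
\[D(\sigma)=\varprojlim_{J'}\ \bigoplus_{\Xi\in J'\backslash\HC_\sigma}E_{Y_\Xi}(\FC).\]
Enlarging supports makes $D$ a contravariant cube, with $D(\emptyset)=E(\FC)$. The group $J$ acts on it.

\begin{prop}\label{prop:cube}
The total cofibre of $D$ is $E(X)$.
\end{prop}

\begin{proof}
The sheaf $E$ extends to a contravariant functor from sheaves of spectra on $|\FC|$ to $\PC$ that turns colimits into limits. It sends $j_!\Sph$ to $E(O)$ for each open immersion $j:O\to\FC$. It therefore sends the constant sheaf $\Sph_Z$ on a closed subset $Z$ to $E_Z(\FC)$. So $D$ is the image of the cube of sheaves
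\[\GC(\sigma)=\varinjlim_{J'}\ \prod_{\Xi\in J'\backslash\HC_\sigma}\Sph_{Y_\Xi}.\]
The stalk of $\GC(\sigma)$ at $x$ is $\LC(\HC_\sigma(x),\Sph)$. Let $\GC$ be the total fibre of this cube. Over $X$, the map $\GC\to\GC(\emptyset)=\Sph$ is an equivalence. For $x\notin X$, the stalk $\GC_x$ is bounded below and has zero homology by Proposition \ref{prop:acyc}, so it vanishes. The space $|\FC|$ is spectral of finite Krull dimension, so equivalences of sheaves on it can be checked on stalks \cite[Theorem 3.12]{CM}. Hence $\GC$ is the extension by zero of the constant sheaf $\Sph$ on $X$, and its image is $E(X)$.
\end{proof}

Put $\HC^w_\sigma=\HC_\sigma$ if $\sigma\in\Phi_w$, and $\HC^w_\sigma=\emptyset$ otherwise. This is a cube of profinite sets, since $\Phi_w$ is a subfan. Likewise put $N^w_\sigma=\Omega\times V_w$ if $\sigma\in\Phi_w$, and $N^w_\sigma=\emptyset$ otherwise. Lemma \ref{lem:move}(1) says that $\psi_w^{-1}(Y_\Xi)\subset N_\sigma^w$ for all $\Xi\subset\HC_\sigma$. The pullback maps $E_{Y_\Xi}(\FC)\to E_{N^w_\sigma}(\Omega\times V_w)$ are natural in $(\sigma,\Xi)$, since they come from inclusions of closed subsets. They define a map of cubes $D(\sigma)\to E(\Omega\times V_w)\dist{\HC^w_\sigma}$. Composing with $s_w$ and summing over $w$, we obtain the \emph{intersection map}
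\[\rho:D(\sigma)\longrightarrow\bigoplus_wE\tw{c_w}\dist{\HC^w_\sigma}.\]
It is a map of cubes, and it is not $J$-equivariant in general. At a fixed vertex $\sigma\in\Phi$, Lemma \ref{lem:move}(2) and \eqref{eq:Z} show that it is homotopic to the composite
\begin{equation}\label{eq:rho}
D(\sigma)\to E(\FC)\dist{\HC_\sigma}\xrightarrow{(r_w)}M_\sigma\dist{\HC_\sigma},\qquad M_\sigma=\bigoplus_{w\in Z_\sigma}E\tw{c_w},
\end{equation}
in which the first map forgets supports.

\section{Properties of $\rho$ and end of the proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ssec:proof}

The next proposition is the reason for working with pro-objects.

\begin{prop}\label{prop:rho}
The map $\rho$ is an equivalence of cubes.
\end{prop}

\begin{proof}
Both sides vanish if $\sigma\notin\Phi$. Let $\sigma\in\Phi$ and let $Q$ be a bounded above spectrum. Consider the presheaf $\Xi\mapsto[E_{Y_\Xi}(\FC),Q]$ on the compact open subsets of $\HC_\sigma$. The group of global sections of the associated sheaf is
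\[\varinjlim_{J'}\prod_{\Xi\in J'\backslash\HC_\sigma}[E_{Y_\Xi}(\FC),Q]=[D(\sigma),Q].\]
In the same way, $[M_\sigma\dist{\HC_\sigma},Q]$ is the group of global sections of the constant sheaf $[M_\sigma,Q]$. The map induced by \eqref{eq:rho} comes from a map between these two sheaves.

Let $\xi\in\HC_\sigma$. The open set $\FC\setminus Y_\xi$ is the filtered union of the $\FC\setminus Y_\Xi$ with $\Xi\ni\xi$, because the incidence relation is closed. So $E_{Y_\xi}(\FC)=\varprojlim_{\Xi\ni\xi}E_{Y_\Xi}(\FC)$ in $\PC$. The map on stalks at $\xi$ is thus $[M_\sigma,Q]\to[E_{Y_\xi}(\FC),Q]$. It is bijective by Lemma \ref{lem:cell}(2). Hence the map on global sections is bijective for every $Q$.
\end{proof}

We can now finish the proof of the theorem. Each element of $\BC_\Sigma$ defines a map to the diagram $\Sigma'\mapsto\LC(J/P_{\Sigma'},\Sph)$ from the free diagram generated at $\Sigma$, which is $\Sph$ for $\Sigma'\supset\Sigma$ and zero elsewhere. By Lemma \ref{lem:base}, the sum of all these maps is an isomorphism on homology, hence an equivalence. So the cube $E\tw{c_w}\dist{\HC_\sigma^w}$ is a product over $\Sigma$ and $\BC_\Sigma$. The factor of an element of $\BC_\Sigma$ is constant with value $E\tw{c_w}$ on the cones $\sigma\in\Phi_w$ with $t(\sigma)\supset\Sigma$, and zero elsewhere. Its total cofibre is $\Theta_{w,\Sigma}\wedge E\tw{c_w}$. With Propositions \ref{prop:cube} and \ref{prop:rho}, this gives the equivalence of the theorem.

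We turn to the action of $J$. The filtration of the total cofibre gives a $J$-stable filtration $\Fil_k$ of $\pi_nE(X)$ and an equivariant spectral sequence
\begin{equation}\label{eq:ss}
\mathsf E^1_{k,q}=\bigoplus_{|\sigma|=k}\pi_qD(\sigma)\Longrightarrow\pi_{k+q}E(X).
\end{equation}
Both are natural in the sheaf of spectra $\lim E$. The first map of \eqref{eq:rho} is equivariant, and $J$ acts trivially on $\pi_qE(\FC)$ by Lemma \ref{lem:cell}(1). So $\rho$ induces an equivariant isomorphism
\begin{equation}\label{eq:E1}
\mathsf E^1_{k,q}\cong\bigoplus_w\ \bigoplus_{\sigma\in\Phi_w,\ |\sigma|=k}\Hom\bigl(\LC(\HC_\sigma),\pi_qE\tw{c_w}\bigr).
\end{equation}

The decomposition above splits \eqref{eq:ss} as a direct sum over the pairs $(w,\Sigma)$. The summand of $(w,\Sigma)$ is obtained by applying the exact functor $\Hom(v_\Sigma,-)$ to the Atiyah--Hirzebruch spectral sequence of $\Theta_{w,\Sigma}\wedge E\tw{c_w}$. Let $\mathsf G^j$ be the sum of the summands with $|\Sigma|\ge j$. On the first page it consists of the distributions that vanish on $\LC(J/P_{\Sigma'})$ for all $\Sigma'\subset t(\sigma)$ with $|\Sigma'|<j$. It is therefore $J$-stable, and $J$ acts on $\mathsf G^j/\mathsf G^{j+1}$ through its action on the $v_\Sigma$ with $|\Sigma|=j$. Both properties pass to the later pages, which are subquotients of the first. Refining $\Fil_k$ by the $\mathsf G^j$ gives the required filtration.

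If $X$ is basic, Example \ref{ex:basic} shows that only the summands with $\Sigma=\Sigma_w$ survive to the second page. Each of them is then concentrated in the column $k=|\Sigma_w|$. This gives the last assertion. \qed

\medskip
With Proposition \ref{prop:K} and Example \ref{ex:basic}, this proves Theorems \ref{thA} and \ref{thC}, except for the statements on invertible functions and on the Chern character. We prove these now, together with Proposition \ref{thB}.

\subsection{Invertible functions and symbols}

\begin{prop}
The natural map $\Of^*(\HH^d_L)\to\Kc_1(\HH^d_L)$ is an isomorphism, and it carries $L^*$ onto $\Fil_0$.
\end{prop}

\begin{proof}
The piece $\Fil_0$ corresponds to the open cell, for which $r_w$ is evaluation at a point. So the constants map isomorphically onto $\Fil_0$. Taking determinants in \eqref{eq:K1}, and passing to the limit over $m$ and over the affinoid opens, gives an equivariant left inverse $\Kc_1(\HH^d_L)\to\Of^*(\HH^d_L)$. Thus $\Of^*(\HH^d_L)/L^*$ is a non-zero equivariant direct summand of $\St_1(\Z)^\vee$.

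A free abelian group of countable rank is its own bidual \cite{spe}. The projector onto this summand is therefore dual to a non-zero equivariant projector of $\St_1(\Z)$. The representation $\St_1(\Z)\otimes\Q$ is irreducible \cite[Ch.~X, \S4]{BW}, so this projector is the identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thB}(1)]
Let $O=\PP^d\setminus(H_0\cup\dots\cup H_k)$, and write $H_I=\bigcap_{i\in I}H_i$. Let $\HC'_\sigma\subset\HC_\sigma$ be the finite set of flags whose members are among the $H_I$. In algebraic K-theory, consider the cube
\[D'(\sigma)=\bigoplus_{\xi\in\HC'_\sigma}\KK(\PP^d\on Y_\xi).\]
Its colimit over $\sigma\neq\emptyset$ is the colimit of the $\KK(\PP^d\on H_I)$ over $I\neq\emptyset$, written in barycentric form. By Mayer--Vietoris its total cofibre is $\KK(O)$. There is a natural map $D'\to\lim D$, which induces the restriction $\KK(O)\to\lim\Kc(\HH^d_L)$.

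The terms of $D'$ are connective. So the symbol, an element of $\KK_k(O)$, defines a class in position $(k,0)$ of the spectral sequence of $D'$. Represent it by a cycle $(a_\xi)$ with $a_\xi\in\KK_0(\PP^d\on Y_\xi)=\KK_0(Y_\xi)$. Let $w$ be the cell of codimension $k$. The image of the symbol in $\St_k(\Z)^\vee$ is the distribution with mass $r_w(a_\xi)$ at each $\xi\in\HC'_{\{1,\dots,k\}}$. By the proof of Lemma \ref{lem:cell} and by Proposition \ref{prop:K}, this mass is the rank of $a_\xi$, up to sign. A flag of $\HC'_{\{1,\dots,k\}}$ with one member omitted has exactly two completions in that set, and their masses are opposite because the distribution lies in $\St_k(\Z)^\vee$. So the distribution is an integer multiple of $\delta_{H_0,\dots,H_k}$.

To find the multiple, restrict to $\A^d=\PP^d\setminus H_0$, where the $z_i=l_i/l_0$ are part of a system of coordinates. Now $\KK(O)$ is the total cofibre of the cube $I\mapsto\KK(\A^d\on H_I)$, with $I\subset\{1,\dots,k\}$. Project this cube to its vertex $I=\{1,\dots,k\}$. The rank of $a_\xi$, for a flag $\xi$ ending in $H_{\{1,\dots,k\}}$, is then seen to be, up to sign, the image of the symbol under the iterated boundary map
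\[\KK_k(O)\to\KK_0(\A^d\on H_{\{1,\dots,k\}})=\Z .\]
By the fundamental theorem of K-theory, this map sends $\{z_1,\dots,z_k\}$ to $\pm1$.
\end{proof}

\subsection{Integral structures on cohomology}

\begin{proof}[End of the proof of Theorem \ref{thC}, and proof of Proposition \ref{thB}(2)]
Let $L$ have characteristic $0$. De Rham cohomology $\mathrm{R}\Gamma_{\dR}$ is a theory. Axiom (H) holds because one can integrate on a closed disc after decreasing its radius, and (P) is the projective bundle formula. One has $\mathrm{R}\Gamma_{\dR}\tw{c}=L[-2c]$. The periodic version $E'=\prod_{i\in\Z}\mathrm{R}\Gamma_{\dR}[2i]$ is a theory too. For basic $X$, Theorem \ref{th:main} shows that $\gr_k\mathrm H^i_{\dR}(X)$ vanishes unless $i\equiv k\pmod 2$. Hence
\[\gr_k\pi_kE'(X)=\bigoplus_i\gr_k\mathrm H^i_{\dR}(X).\]

We recall how the Chern character is defined. Take $R_0$ and $R$ as in \S\ref{ssec:K}, with $R$ smooth. The Goodwillie--Jones trace \cite[Ch.~11]{lod} maps $\varprojlim_m\KK(R_0/\varpi^m)$ to the negative cyclic homology of the $\varpi$-completed cyclic bar complex of $R_0$ over $\OC_L$. It maps $\KK(R)$ to the negative cyclic homology of $R$ over $L$. The formula $a_0\otimes\dots\otimes a_n\mapsto a_0\,da_1\cdots da_n/n!$ is a map of mixed complexes from each of these bar complexes to the continuous differential forms on $R$. We obtain two maps to $E'(\operatorname{Sp}R)$ that agree on $\KK(R_0)$. By \eqref{eq:Km} and descent, they define a map of sheaves of spectra $\ch:\lim\Kc\to E'$.

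Let $V$ be a tower. By the projective bundle theorem, $\Kc_0(V)=\KK_0(V)$. On this group $\ch$ is the usual Chern character up to normalization, so $\Kc_0(V)\otimes L\to\pi_0E'(V)$ is bijective. In particular $\pi_0\Kc\tw{c_w}=\Z$ injects into $\pi_0E'\tw{c_w}$, and we use the image of $1$ to identify the latter with $L$. The values of $E'$ on towers are complexes of $L$-vector spaces. We may therefore choose the retraction $E'(V_w)\to E'\tw{c_w}$ so that on $\pi_0$ it is the $L$-linear extension of the one chosen for $\Kc$. Then $\ch$ commutes with the $r_w$ on $\pi_0$.

By \eqref{eq:rho}, the map that $\ch$ induces on the row $q=0$ of \eqref{eq:E1} is then given by the inclusion $\Z\subset L$ on coefficients. Passing to the second page gives the last assertion of Theorem \ref{thC}. For $X=\HH^d_L$, the filtration of $\mathrm H^k_{\dR}(X)$ has its only non-zero graded piece in degree $k$. Proposition \ref{thB}(2) follows.
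\end{proof}

\begin{proof}[Proof of Proposition \ref{thB}(3)]
We claim that $\Kc_n(C)$ is $N$-divisible for $n\ge1$. For $n=1$ this group is $C^*$. By d\'evissage, $\KK(\OC_C\on\varpi)$ is the colimit of the K-theory spectra of the residue fields of the finite extensions of $K$, the transition maps being multiplied by the ramification indices. The higher K-groups of finite fields are finite, so this colimit is concentrated in degree $0$. Hence $\Kc_n(C)=\pi_n\varprojlim_m\KK(\OC_C/\varpi^m)$ for $n\ge2$.

Let $M$ be the fibre of the map from this limit to $\KK(\overline{\mathbb F}_p)$. By rigidity, every prime other than $p$ acts invertibly on $M$. By Quillen's computation, $\KK_n(\overline{\mathbb F}_p)$ is a divisible torsion group without $p$-torsion for $n\ge1$ (see \cite{wei} for both facts). Its boundary map to $\pi_{n-1}M$ is thus zero. For $n\ge2$, the group $\Kc_n(C)$ is therefore an extension of $\KK_n(\overline{\mathbb F}_p)$ by a quotient of $\pi_nM$. This proves the claim.

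By Theorem \ref{thA}, the subgroup $\Fil_{k-1}$ of $\Kc_k(\HH^d_C)$ is a product of $N$-divisible groups. The quotient $\St_k(\Z)^\vee$ is a product of copies of $\Z$, so it has no non-zero $N$-divisible subgroup. Finally $\Kc_k(\HH^d_C)/N=\Hom(\St_k(\Z),\Z/N)$, and this is $\mathrm H^k_{\textup{\'et}}(\HH^d_C,\mu_N^{\otimes k})$ by \cite[\S3, Theorem 1]{scst}.
\end{proof}

\begin{thebibliography}{CDHN}

\bibitem[AMM]{AMM} B. Antieau, A. Mathew, M. Morrow, \emph{The K-theory of perfectoid rings}, Doc. Math. 27 (2022); arXiv:2203.06472.

\bibitem[BS]{BS} A. Borel, J.-P. Serre, \emph{Cohomologie d'immeubles et de groupes $S$-arithm\'etiques}, Topology 15 (1976).

\bibitem[BW]{BW} A. Borel, N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[Br]{bri} M. Brion, \emph{Lectures on the geometry of flag varieties}, in Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005.

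\bibitem[CM]{CM} D. Clausen, A. Mathew, \emph{Hyperdescent and \'etale K-theory}, Invent. Math. 225 (2021).

\bibitem[CDHN]{CDHN} P. Colmez, G. Dospinescu, J. Hauseux, W. Nizio{\l}, \emph{$p$-adic \'etale cohomology of period domains}, Math. Ann. 381 (2021).

\bibitem[CDN]{CDN} P. Colmez, G. Dospinescu, W. Nizio{\l}, \emph{Integral $p$-adic \'etale cohomology of Drinfeld symmetric spaces}, Duke Math. J. 170 (2021).

\bibitem[Da]{dah} C. Dahlhausen, \emph{Continuous K-theory and cohomology of rigid spaces}, arXiv:1910.10437.

\bibitem[DYZ]{DYZ} C. Dahlhausen, C. Yaylali, Y. Zhou, \emph{Representability of continuous K-theory in rigid analytic motivic $\A^1$-homotopy theory}, arXiv:2608.06209.

\bibitem[DOR]{DOR} J.-F. Dat, S. Orlik, M. Rapoport, \emph{Period domains over finite and $p$-adic fields}, Cambridge Univ. Press, 2010.

\bibitem[FK]{FK} K. Fujiwara, F. Kato, \emph{Foundations of rigid geometry I}, Eur. Math. Soc., 2018.

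\bibitem[Geh]{geh} L. Gehrmann, \emph{Invertible analytic functions on Drinfeld symmetric spaces and universal extensions of Steinberg representations}, arXiv:2012.07402.

\bibitem[Gek]{gek} E.-U. Gekeler, \emph{Invertible functions on nonarchimedean symmetric spaces}, Algebra Number Theory 14 (2020).

\bibitem[GJ]{GJ} S. Gilles, D. Junger, \emph{$\mathbb{G}_m$-cohomology of $p$-adic Stein spaces}, arXiv:2605.04696.

\bibitem[IS]{iovsp} A. Iovita, M. Spiess, \emph{Logarithmic differential forms on $p$-adic symmetric spaces}, Duke Math. J. 110 (2001).

\bibitem[Ja]{jan} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ju1]{J1} D. Junger, \emph{Cohomologie analytique des arrangements d'hyperplans}, Algebra Number Theory 17 (2023).

\bibitem[Ju2]{J2} D. Junger, \emph{Un autre calcul des fonctions inversibles sur l'espace sym\'etrique de Drinfeld}, arXiv:2111.10274.

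\bibitem[KeST]{KeST} S. Kelly, S. Saito, G. Tamme, \emph{On pro-cdh descent on derived schemes}, arXiv:2407.04378.

\bibitem[KST]{KST} M. Kerz, S. Saito, G. Tamme, \emph{K-theory of non-archimedean rings I}, Doc. Math. 24 (2019).

\bibitem[Lo]{lod} J.-L. Loday, \emph{Cyclic homology}, 2nd ed., Springer, 1998.

\bibitem[Mo]{mor} M. Morrow, \emph{A historical overview of pro cdh descent in algebraic K-theory and its relation to rigid analytic varieties}, arXiv:1612.00418.

\bibitem[Or]{orl} S. Orlik, \emph{The cohomology of period domains for reductive groups over local fields}, Invent. Math. 162 (2005).

\bibitem[PY]{PY} G. Pignon-Ywanne, \emph{Mod $p$ Poincar\'e duality for $p$-adic period domains}, arXiv:2512.25029.

\bibitem[vdP]{vdp} M. van der Put, \emph{Discrete groups, Mumford curves and theta functions}, Ann. Fac. Sci. Toulouse Math. (6) 1 (1992).

\bibitem[SS]{scst} P. Schneider, U. Stuhler, \emph{The cohomology of $p$-adic symmetric spaces}, Invent. Math. 105 (1991).

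\bibitem[Sp]{spe} E. Specker, \emph{Additive Gruppen von Folgen ganzer Zahlen}, Portugal. Math. 9 (1950).

\bibitem[TT]{TT} R. Thomason, T. Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, in The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem[To]{tot} B. Totaro, \emph{Tensor products in $p$-adic Hodge theory}, Duke Math. J. 83 (1996).

\bibitem[We]{wei} C. Weibel, \emph{The K-book}, Amer. Math. Soc., 2013.

\end{thebibliography}
\end{document}
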